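\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newcommand{\bb}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tS}{\tilde S}
\newcommand{\str}{\mathop{\mathsf{tr}}\nolimits}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}

\begin{document}
\title[]{Rigorous bounds on the tricritical point of the 2D Blume-Capel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use a positive expansion of the bond weights, together with reflection positivity, to bound from both sides the tricritical point of the Blume-Capel model on the square lattice. In units of the exchange energy, we prove that the transition is continuous on the part of the critical line where $\Delta_0/T\le 2.007$, which includes all $T\ge 0.944$, and that it is of first order for $T\le 0.507$. Continuity was previously known for $\Delta_0/T\le\ln 4\simeq 1.386$, and the first order transition below an unspecified temperature. The main step is a theorem on the zeros of the partition function in a complex magnetic field, whose range of validity grows with the exchange coupling. It also yields continuity beyond $\Delta_0/T=\ln 4$ in every higher dimension, where the known threshold was $\ln 2$. The bounds are compared with Monte-Carlo data and with the estimate obtained from the fermionic description of the model, which they exclude.
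\end{abstract}

\section{Introduction}

The Blume-Capel (BC) model \cite{blume66,capel66} describes a ferromagnet in which each site carries either an Ising spin $S=\pm1$ or a vacancy $S=0$. A close relative is a standard lattice model for He$^3$-He$^4$ mixtures \cite{beg71}. The number of vacancies is controlled by a crystal field $\Delta_0$, and a critical line in the plane $(T,\Delta_0)$ separates the ordered phase from the disordered one. The transition is expected to be continuous at weak dilution and to turn first order at a tricritical point. On the square lattice, numerical studies \cite{beale86,silva06,kwak15} place this point at $T_{\rm t}\simeq0.609$, $\Delta_{0,\rm t}\simeq1.966$ in units of the exchange energy, so that $\Delta_{0,\rm t}/T_{\rm t}\simeq3.23$. Clusel, Fortin and Plechko \cite{cfp08} mapped the model onto interacting lattice fermions. From a truncated action they obtained a closed formula that follows the numerical critical line closely. They associated the tricritical point with an instability of the fermionic spectrum, which a Hartree-Fock-Bogoliubov (HFB) approximation puts at $T\simeq0.42158$, $\Delta_0\simeq1.9926$. The error of this approximation is not controlled.

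Rigorous information is more limited. Pirogov-Sinai theory gives a first order transition at sufficiently low temperature \cite{bs89,gkp24}, but we know of no explicit threshold. Gunaratnam, Krachun and Panagiotis \cite{gkp24}, building on the random-cluster representation of \cite{gg06}, proved that a tricritical point exists. They showed that the transition is continuous for $\Delta_0/T\le\ln4$ in dimension $d=2$, and for $\Delta_0/T\le\ln2$ in $d\ge3$. They also asked whether $\ln4$ can be reached in all dimensions. Both thresholds are properties of one isolated spin: it loses the Lee-Yang property above $\ln2$, and its fourth cumulant changes sign at $\ln4$ (see \cite{yu26}). Recently, Kozitsky and Holovatch \cite{kh26} showed that the interaction can restore the Lee-Yang property, under the condition $\frac12e^{\Delta_0/T}\le\sqrt{\cosh(1/T)}$ (see also \cite{koz}). They do not determine the order of the transition on the lattice.

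The purpose of this article is to pass the single-spin threshold $\ln4$ and to confine the tricritical point to an explicit segment of the critical line. We will prove that
\[
2.007<\Delta_{0,\rm t}/T_{\rm t}<3.943,\qquad 0.507<T_{\rm t}<0.944 .
\]
As in \cite{cfp08}, we factorize the bond weights and then sum over the spins site by site. Our factors are ordinary functions, chosen so that all the site sums are non-negative. For two copies of the system, this refines the method of Dunlop \cite{dunlop77}, which was used in \cite{gkp24} up to $\ln4$, and excludes zeros of the partition function from a sector of complex fields. A rescaling of this sector then rules out a latent heat. These two steps are the main new ingredients, and they work in any dimension. On the low temperature side we use chessboard estimates \cite{fils,biskup09}, a classical tool for first order transitions \cite{ks82}.

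The plan is the following. Section 2 presents the model, the known results on which we rely, and the factorization. The zeros are studied in section 3, and the consequences for the infinite lattice are drawn in section 4. Section 5 treats low temperatures. In section 6 we assemble the bounds and compare them with earlier results.

\section{The 2D Blume-Capel model}
\subsection{Hamiltonian and partition function}

Our main concern is the square lattice, but it costs nothing to keep the dimension $d\ge2$ arbitrary until section 5. We write $z=2d$ for the coordination number. With the exchange energy set to one, the Hamiltonian is
\bb
H=-\sum_{\av{xy}}S_xS_y+\Delta_0\sum_xS_x^2,\qquad S_x=0,\pm1,
\ee
where $\av{xy}$ runs over the nearest-neighbour bonds. We use the parameters
\bb
K=1/T>0,\qquad D=\Delta_0/T,\qquad \theta=e^{D}/2 .
\ee
On a periodic lattice of even side $L\ge4$, and in a reduced magnetic field $h$, the partition function and the pressure are
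\bb\fl
Z_L(K,D,h)=\sum_{\{S\}}e^{-H/T+h\sum_xS_x},\qquad
f(K,D,h)=\lim_{L\to\infty}L^{-d}\ln Z_L ,
\ee
the limit being taken for real $h$. Up to a constant factor per site, the sum over one spin with its crystal field weight is the operation
\bb
\str F=\theta F(0)+\frac12\,[F(1)+F(-1)] .
\label{trace}
\ee

\subsection{Gibbs states and critical line}

Let $\av{\cdot}_+$ and $\av{\cdot}_0$ be the infinite-volume states at $h=0$ obtained with all boundary spins equal to $+1$ and to $0$, respectively. Both are translation invariant Gibbs states. The spontaneous magnetization is $m=\av{S_0}_+$, and the critical line is $K_c(D)=\inf\{K:m>0\}$. We call the transition \emph{continuous} at a point of this line if $m=0$ there, and \emph{first order} if $m>0$. A \emph{tricritical point} is a boundary point, on the critical line, of the set of first order points.

We shall use the following published results.
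\begin{itemize}
\item[(a)] The Griffiths inequalities \cite{ginibre70} hold for all $D$. For any monomial $X$ in the spins, $0\le\av X_0\le\av X_+$, and $\av X_0>0$ if the degree of $X$ is even. Moreover $m^2\le\av{S_0S_x}_+$, and $m$ is non-decreasing in $K$ and non-increasing in $D$.
\item[(b)] The FKG inequality \cite{fkg71} holds for all $D$. The plus state maximizes the average of every non-decreasing local function among the Gibbs states, and the Gibbs state is unique when $m=0$.
\item[(c)] The one-sided derivative of $f$ in any direction is the maximum, over translation invariant Gibbs states, of the average of the conjugate observable \cite{israel79}. In particular, $m$ is the right derivative of $f$ with respect to $h$ at $h=0$.
\item[(d)] The function $K_c(D)$ is positive, finite, continuous and non-decreasing (\cite{gkp24}, theorem 1.1; the parameters there are $\beta=K$ and $\Delta=-D$).
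\item[(e)] For all $d\ge2$ and all $D$, one has $\inf_x\av{S_0S_x}_0=0$ at $K=K_c(D)$. This is proved in \cite{gkp24} by crossing estimates for $d=2$ and by the infrared bound for $d\ge3$ (see the discussion following theorem 1.2 there).
\item[(f)] If $d=2$ and $m=0$ at $K=K_c(D)$, then $\av{S_0S_x}_+\ge\|x\|_\infty^{-c}$ for some constant $c$ and all large $x$ (\cite{gkp24}, theorem 1.3).
\end{itemize}

\subsection{Local bond decomposition}

The bond weight is a $3\times3$ matrix, and there are many ways to write it as a sum of three factorized terms. Our choice depends on the number $B>1$ defined by
\bb
B(B+1)=1+\cosh K,\qquad B=\frac12\Big(\sqrt{5+4\cosh K}-1\Big).
\label{defB}
\ee
We introduce two even functions of the spin,
\bb
u(\pm1)=v(\pm1)=1,\qquad u(0)=\frac1B,\qquad v(0)=-\frac1{B+1}.
\ee
Then
\bb
e^{KSS'}=a_0\,u(S)u(S')+a_1\,SS'+a_2\,v(S)v(S'),
\label{bond}
\ee
with the positive coefficients
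\bb\fl
a_0=\frac{B^2(B+2)}{2B+1},\qquad a_1=\sinh K,\qquad a_2=\frac{(B+1)^2(B-1)}{2B+1}.
\label{coef}
\ee
Indeed, the odd parts of the two sides of (\ref{bond}) agree. The even parts agree because
\[\fl
a_0+a_2=B^2+B-1=\cosh K,\qquad \frac{a_0}B-\frac{a_2}{B+1}=\frac{a_0}{B^2}+\frac{a_2}{(B+1)^2}=1 .
\]
A site which receives $l$ factors $v$ and $z-l$ factors $u$ has the weight
\bb
\str\,(u^{z-l}v^l)=1+(-1)^l\,\frac{\theta}{\theta_*}\Big(\frac B{B+1}\Big)^{l-1},
\label{evenweight}
\ee
where
\bb
\theta_*=\theta_*(K)=B^{z-1}(B+1).
\label{thetastar}
\ee
These weights are all non-negative when $\theta\le\theta_*$. The function $\theta_*(K)$ is continuous, strictly increasing and unbounded. It starts from $\theta_*(0)=2$, which is the single-spin threshold $D=\ln4$.

\section{Duplication and zeros of the partition function}

In this section we assume $\theta\le\theta_*(K)$ and show that $Z_L$ does not vanish for $|\im h|\le\re h$. Following Dunlop \cite{dunlop77}, we write $|Z_L|^2$ as the partition function of two copies $S$ and $\tS$, in the fields $h$ and $\bar h$. The usual next step is to expand the interaction in powers of $K$, which requires $\theta\le2$. We use (\ref{bond}) instead.

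\subsection{Duplicated variables}

Let $u=u(S)$, $\tilde u=u(\tS)$, and similarly for $v$. We define the following functions of the pair $(S,\tS)$:
\bb
N_1=u\tilde u,\qquad N_2=\frac12(u\tilde v+v\tilde u),\qquad N_3=v\tilde v,\nn\\
P_1=\frac{S\tilde u+iu\tS}{1+i},\qquad P_2=\frac{S\tilde v+iv\tS}{1+i},\qquad \nu=\frac{S+i\tS}{1+i},\nn\\
Q=S\tS-ir(S^2-\tS^2),\qquad r=[2B(B+1)]^{-1/2}.
\label{factors}
\ee
With a prime marking the other end of the bond, the product of two copies of (\ref{bond}) is
\bb\fl
e^{K(SS'+\tS\tS')}=a_0^2N_1N_1'+2a_0a_2N_2N_2'+a_2^2N_3N_3'+\frac{a_1^2}2\,(Q\bar Q'+\bar QQ')\nn\\
+\,a_0a_1(P_1\bar P_1'+\bar P_1P_1')+a_1a_2(P_2\bar P_2'+\bar P_2P_2').
\label{double}
\ee
The terms in $N_1,N_3,P_1,P_2$ are immediate. For the others, note that $u\tilde v-v\tilde u=-(2B+1)(S^2-\tS^2)/[B(B+1)]$ and $(B+2)(B-1)=\cosh K-1$. Therefore
\[\fl
a_0a_2\big[(u\tilde v)(u\tilde v)'+(v\tilde u)(v\tilde u)'\big]
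=2a_0a_2N_2N_2'+\frac{\cosh K-1}{2}\,(S^2-\tS^2)(S^2-\tS^2)' .
\]
Since $(\cosh K-1)/2=a_1^2r^2$, the last term combines with $a_1^2(S\tS)(S\tS)'$ to give the term in $Q$.

For $h=h_1+ih_2$, the coupling to the field reads
\bb
hS+\bar h\tS=(h_1-h_2)\,\nu+(h_1+h_2)\,\bar\nu .
\label{field}
\ee
Suppose that $|h_2|\le h_1$. We insert (\ref{double}) on each bond and expand the exponential of (\ref{field}) at each site. Then $|Z_L|^2$ becomes an absolutely convergent sum, with non-negative coefficients, of products of site weights $\str\widetilde{\str}\,F$. Each $F$ is a product of exactly $z$ bond factors, taken from $N_j,P_j,\bar P_j,Q,\bar Q$, and of any number of field factors $\nu,\bar\nu$.

\subsection{Spin summation}

We now check that every site weight is non-negative. The double trace is invariant under the rotation $(S,\tS)\to(-\tS,S)$. This rotation has three orbits, represented by $(1,1)$, $(1,0)$ and $(0,0)$, with total weights $1$, $2\theta$ and $\theta^2$. It multiplies each function (\ref{factors}) by $i^{\,q}$, where the charge $q$ is given in table \ref{tab1}. All these functions equal $1$ at $(1,1)$, and those with $q\neq0$ vanish at $(0,0)$. Their value at $(1,0)$ is $e^{-i\pi q/4}\,2^{-|q|/2}\rho$, with the real number $\rho$ also given in the table.

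\begin{table}[ht]
\centering
\begin{tabular}{c|ccccccc}
\hline
 & $N_1$ & $N_2$ & $N_3$ & $P_1$ & $P_2$ & $Q$ & $\nu$\\
\hline
$q$ & 0 & 0 & 0 & 1 & 1 & 2 & 1\\
$\rho$ & $\frac1B$ & $\frac1{2B(B+1)}$ & $-\frac1{B+1}$ & $\frac1B$ & $-\frac1{B+1}$ & $\frac\xi B$ & 1\\[3pt]
\hline
\end{tabular}
\caption{\label{tab1} Charges and amplitudes of the factors. Here $\xi=2rB=\sqrt{2B/(B+1)}$ lies between $1$ and $\sqrt2$. Complex conjugation reverses $q$ and preserves $\rho$.}
\end{table}

Let $q_F$ be the sum of the charges of the factors of $F$, and $M$ the sum of their absolute values. By the rotation symmetry, the weight vanishes unless $q_F$ is a multiple of 4. We assume that it is, so that $M$ is even.

If $M=0$, then $F$ is a convex combination of products $(u^{z-l}v^l)(\tilde u^{z-k}\tilde v^k)$. Its weight is non-negative by (\ref{evenweight}).

If $M>0$, the point $(0,0)$ does not contribute, and
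\bb
\str\widetilde{\str}\,F=1+(-1)^{q_F/4}\,\theta\;2^{1-M/2}\prod_{j=1}^z\rho_j ,
\label{siteweight}
\ee
where the product is over the bond factors. For $M=2$ we must have $q_F=0$, so that no factor $Q$ or $\bar Q$ is present. The second term of (\ref{siteweight}) can then be negative only if some $\rho_j$ equals $-1/(B+1)$. The other amplitudes are at most $1/B$ in modulus, and the weight is at least $1-\theta/\theta_*\ge0$.

For $M\ge4$, let $k$ be the number of factors $Q$ and $\bar Q$, so that $M\ge\max(4,2k)$. Since $1\le\xi<2$, we have $2^{-M/2}\xi^k\le\xi^2/4$, both for $k\le2$ and for $k\ge2$. Hence
\bb
2^{1-M/2}\prod_{j=1}^z|\rho_j|\le\frac{\xi^2}{2B^z}=\frac1{\theta_*},
\ee
and the weight is again non-negative.

All the terms in the expansion of $|Z_L|^2$ are thus non-negative. Those without field factors add up to $Z_L(K,D,0)^2$. We obtain the result of this section:
\bb\fl
|Z_L(K,D,h)|\ge Z_L(K,D,0)>0\quad\mbox{if}\quad\theta\le\theta_*(K)\quad\mbox{and}\quad|\im h|\le\re h .
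\label{sector}
\ee
The conclusion is weaker than the Lee-Yang property of \cite{kh26}, which concerns the whole half-plane $\re h>0$. The range of parameters is however larger: on the square lattice it is $\theta\le B^2(1+\cosh K)$, in place of $\theta\le\sqrt{\cosh K}$.

\section{Magnetization in the thermodynamic limit}

We first show that the transition is continuous wherever the critical line lies in the region $\theta<\theta_*(K)$. The critical line is not known exactly, so we then need a separate estimate to tell how far it stays in this region.

\subsection{Absence of latent heat}

Fix $(K,D)$ with $\theta<\theta_*(K)$. For small $\delta>0$, (\ref{sector}) applies at $(K-\delta,D+\delta)$. The open sector $W=\{\zeta:|\im\zeta|<\re\zeta\}$ is invariant under dilations, so the functions
\bb
g_{L,\delta}(\zeta)=\frac1{\delta L^d}\ln\frac{Z_L(K-\delta,D+\delta,\delta\zeta)}{Z_L(K,D,0)}
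\ee
are all analytic on $W$. We take the branch which is real for $\zeta>0$. The observable conjugate to $\delta$ is $\zeta S_0-U$, where
\bb
U=S_0^2+\sum_{j=1}^dS_0S_{e_j}
\ee
and the $e_j$ are the unit lattice vectors.

Since $|U|\le d+1$, the function $\zeta+d+1-g_{L,\delta}(\zeta)$ has a non-negative real part on $W$, and $|g_{L,\delta}(1)|\le d+2$. The family $g_{L,\delta}$ is therefore uniformly bounded on compact subsets of $W$. We let $L\to\infty$ and then $\delta\to0$. By (c), both limits exist for real $\zeta>0$, and the result is
\bb
\Phi(\zeta)=\max\,\av{\zeta S_0-U},
\label{Phi}
\ee
the maximum being over the translation invariant Gibbs states at $(K,D,0)$. Vitali's theorem, applied to each limit in turn, shows that $\Phi$ extends analytically to $W$.

In a translation invariant state, $\zeta S_0-U$ has the same average as
\bb
(\zeta-2d)S_0-S_0^2+\sum_{j=1}^d\big[1-(1-S_0)(1-S_{e_j})\big].
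\ee
For $\zeta\ge2d+1$ this is a non-decreasing function of the spins. By (b), the maximum in (\ref{Phi}) is then attained in the plus state, and $\Phi(\zeta)=\zeta m-\av U_+$. By analyticity, this formula holds for all $\zeta>0$.

The state $\av\cdot_0$ is one of the competitors in (\ref{Phi}), so that $-\av U_0\le\zeta m-\av U_+$. Letting $\zeta\to0$, we find $\av U_0\ge\av U_+$. By (a), each monomial in $U$ obeys the opposite inequality. Consequently
\bb
\av{S_0^2}_0=\av{S_0^2}_+,\qquad\av{S_0S_{e_j}}_0=\av{S_0S_{e_j}}_+ .
\label{nolatent}
\ee
The two states have the same density of vacancies and the same energy.

\subsection{Continuity criterion}

We extend (\ref{nolatent}) to distant spins by an argument due to Lebowitz \cite{lebowitz77}, which we recall in the form needed for spin 1. In a finite box, take independent copies $S$ and $\tS$ with boundary spins $+1$ and $0$. Put $\sigma_x=S_x+\tS_x$ and $\eta_x=S_x-\tS_x$. The bond and boundary terms in the exponent are polynomials in $\sigma,\eta$ with non-negative coefficients. The single-site weights are invariant under separate sign changes of $\sigma_x$ and $\eta_x$. Expanding the exponential and summing over these signs, we see that a polynomial with non-negative coefficients, multiplied by a non-negative function of the $\sigma_x^2$ and $\eta_x^2$, has a non-negative average.

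Let $X$ and $Y$ be monomials in the spins. Then $X-\tilde X$ and $Y+\tilde Y$ are such polynomials. Also $1-Y\tilde Y$ is such a function, because $4S_x\tS_x=\sigma_x^2-\eta_x^2$. Averaging $(X-\tilde X)(1-Y\tilde Y)$ and $(X-\tilde X)(Y+\tilde Y)$, we get in infinite volume
\bb
\av X_+-\av X_0\ge\av{XY}_+\av Y_0-\av{XY}_0\av Y_+,\label{leb1}\\
\av{XY}_+-\av{XY}_0\ge\av X_0\av Y_+-\av X_+\av Y_0 .\label{leb2}
\ee
Call a monomial of even degree \emph{balanced} if its two averages coincide. In view of (a), (\ref{leb1}) shows that $XY$ is balanced if $X$ and $Y$ are. Likewise, (\ref{leb2}) shows that $Y$ is balanced if $X$ and $XY$ are.

Take a lattice path $0=x_0,x_1,\ldots,x_n=x$, and put $X=\prod_{0<j<n}S_{x_j}^2$ and $Y=S_0S_x$. By (\ref{nolatent}), both $X$ and $XY=\prod_jS_{x_{j-1}}S_{x_j}$ are balanced. Hence $Y$ is balanced, and $m^2\le\av{S_0S_x}_+=\av{S_0S_x}_0$ for all $x$. Together with (e), this gives the criterion
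\bb
m=0\qquad\mbox{if}\quad K=K_c(D)\quad\mbox{and}\quad\theta<\theta_*(K).
\label{criterion}
\ee

\subsection{The boundary curve}

We now set $\theta=\theta_*(K)$, and show that $m=0$ on an initial arc of this curve. There the weight (\ref{evenweight}) vanishes for $l=1$. In other words, (\ref{bond}) generates the loop expansion around the Bethe approximation \cite{cc06}. We derive from it an analogue of the Bethe bound on the critical temperature of the Ising model \cite{fisher67}.

Let $h>0$ and $\tau=\tanh h$, and insert a factor $1+\tau S_x$ at each site of the periodic lattice. This is the BC model with parameters $(K,D+\ln\cosh h,h)$. Let $Z$ be its partition function in the normalization (\ref{trace}). We label each bond by $0$, $1$ or $2$, according to the term chosen in (\ref{bond}). A site which receives $n$ factors $S$, $l$ factors $v$, and factors $u$ from its remaining bonds, has a weight $V(n,l)\ge0$. For $n\ge1$ vacancies do not contribute, and
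\bb
V(n,l)=1\quad(n\ \mbox{even}),\qquad V(n,l)=\tau\quad(n\ \mbox{odd}).
\label{V1}
\ee
For $n=0$ we use (\ref{evenweight}). With $p=B/(2B+1)\ge1/3$, it gives
\bb\fl
V(0,0)=\frac1p,\qquad V(0,1)=0,\qquad V(0,l)\le\frac1{1-p}\quad(l\ge2).
\label{V0}
\ee
These weights satisfy two inequalities, in which terms with a zero prefactor are omitted:
\bb\fl
V(n+1,l)\le np\,V(n-1,l)+l\,V(n+1,l-1)+\tau V(n,l),\label{in1}\\
\fl
(1-p)V(n,l+1)\le np\,V(n,l)+l\,V(n+2,l-1)+\tau V(n+1,l).\label{in2}
\ee
In each case a single term on the right is enough. In (\ref{in1}), the second term suffices if $l\ge1$. If $l=0$, the third suffices for even $n$. The first suffices for odd $n$, since $pV(0,0)=1$ and $3p\ge1$. In (\ref{in2}), the first term suffices for $n\ge2$, since $2p\ge1-p$, and the third for $n=1$. For $n=0$, the left side vanishes if $l=0$, and is at most $1$ otherwise, so the second term suffices.

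Next we define
\bb
\lambda=\frac{\sinh K}{B(B+2)},\qquad\lambda^2=\frac{B^2-1}{B(B+2)} .
\label{lambda}
\ee
From (\ref{coef}) one finds $\lambda a_0=pa_1$ and $\lambda(1-p)a_1=a_2$. For an oriented bond $xy$, let $G_{xy}$ be the sum obtained from $Z$ when the weight of this bond is replaced by
\bb\fl
a_0\,u(S_x)S_y+(1-p)a_1\,S_xv(S_y)=\lambda^{-1}\big[pa_1\,u(S_x)S_y+a_2\,S_xv(S_y)\big].
\label{defect}
\ee
We expand the other bonds, and let $n$ and $l$ count the labels 1 and 2 among the $z-1$ other bonds at $y$. By the left side of (\ref{defect}), the terms of $G_{xy}$ are those of $Z$ with label 0 or 1 on $xy$, except for the weight of the site $y$. That weight is replaced by the left side of (\ref{in1}) for label 0, and by the left side of (\ref{in2}) for label 1.

We apply these two inequalities. In all the resulting terms, $xy$ is an ordinary bond again. In the first term on the right, one of the $n$ bonds $yw$ with label 1 has acquired the weight $pa_1u(S_y)S_w$. In the second, one of the $l$ bonds $yw$ with label 2 has acquired the weight $a_2S_yv(S_w)$. By the right side of (\ref{defect}), these are terms of $\lambda G_{yw}$, and each occurs once. The third term gives terms of $\tau Z$. The terms with label 2 on $xy$ are missing, but they are non-negative. Thus
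\bb
G_{xy}\le\lambda\sum_{w\sim y,\;w\ne x}G_{yw}+\tau Z .
\ee
In the same way, (\ref{in1}) applied with all $z$ bonds at $y$ gives $Z\av{S_y}\le\lambda\sum_{w\sim y}G_{yw}+\tau Z$. By the symmetry of the periodic lattice, all the $G_{xy}$ are equal. If $(z-1)\lambda<1$, it follows that, for every $L$,
\bb
\av{S_y}\le\frac{1+\lambda}{1-(z-1)\lambda}\,\tanh h .
\ee
Put $D'=D+\ln\cosh h$. Convexity in the field then gives $f(K,D',h)-f(K,D',0)=O(h^2)$. Replacing $D'$ by $D$ changes $f$ by at most $h^2/2$. The right derivative of $f(K,D,h)$ at $h=0$ therefore vanishes, and by (c)
\bb
m=0\qquad\mbox{if}\quad\theta=\theta_*(K)\quad\mbox{and}\quad(z-1)\lambda<1 .
\label{bethe}
\ee

\section{Contour analysis at low temperature}

In this section $d=2$ and $h=0$. We show that long interfaces are exponentially rare at low temperature, whatever the crystal field, and that this contradicts the power law in (f). The Peierls sum only has to converge, and need not be small. This is what keeps the threshold reasonably close to the numerical value.

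\subsection{Chessboard estimates}

Call a bond \emph{broken} if exactly one of its two spins equals $+1$. Call a path on the dual lattice broken if it crosses only broken bonds. A self-avoiding broken path with $n$ steps has $n-1$ interior vertices. These are distinct plaquettes, and each has two prescribed broken sides, either opposite or adjacent.

The measure on the periodic lattice is reflection positive with respect to lines of sites, because the interaction is between nearest neighbours. The chessboard estimate \cite{fils,biskup09} then states that events $A_j$ on distinct plaquettes satisfy
\bb
{\rm Prob}\Big(\bigcap_jA_j\Big)\le\prod_j\Big(\frac{Z_L[A_j]}{Z_L}\Big)^{1/L^2}.
\label{chess}
\ee
Here $Z_L[A]$ is the partition function restricted to configurations in which the image of $A$ under repeated reflections occurs on every plaquette.

The number $\kappa=Z_L^{1/L^2}$ has three lower bounds,
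\bb\fl
\kappa\ge e^{2K-D},\qquad\kappa\ge1+2e^{-D},\qquad\kappa^2\ge e^{-D}(1+2e^{-D}\cosh4K).
\label{kappa}
\ee
The first comes from the configuration $S\equiv1$. The second is Jensen's inequality with respect to the measure at $K=0$. For the third, we set the spins of one checkerboard sublattice to $+1$ and sum over the others.

Suppose that two opposite sides are broken, say the horizontal ones. After reflections all the horizontal bonds are broken. In each row every second spin is then $+1$, which leaves $2^L$ choices for the set of plus sites. On the vertical bonds we use $SS'\le(S^2+S'^2)/2$, which produces a factor $e^{KS^2}$ per site. Summing the remaining spins over $0$ and $-1$, and using (\ref{kappa}), we obtain
\bb
Z_L[A]\le2^L\big[e^{K-D}(1+e^{-K-D})\big]^{L^2/2}\le2^L\big(e^{-K}\kappa^2\big)^{L^2/2}.
\label{straight}
\ee

Suppose now that two adjacent sides are broken, and take their common corner as the origin. After reflections, all the bonds touching the sublattice $(2\mathbb Z)^2$ are broken. Each $2\times2$ cell contains one site of this sublattice, two midpoints adjacent to the sublattice, and one unconstrained centre. The constrained bonds form a connected graph, so there are only two possibilities.

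In the first, all the sublattice spins are $+1$ and no midpoint spin is. The sum over a midpoint spin is then at most $1+e^{-D}$, whatever the neighbouring centres. In the second, all the midpoint spins are $+1$ and no sublattice spin is, and the remaining sums factorize. Altogether
\bb\fl
Z_L[A]\le\big[e^{-D}(1+e^{-D})^2(1+2e^{-D})\big]^{L^2/4}\nn\\
\fl\qquad\quad+\big[e^{-2D}(1+e^{-D-4K})(1+2e^{-D}\cosh4K)\big]^{L^2/4}
\le2\big(e^{-2K}\kappa^4\big)^{L^2/4}.
\label{corner}
\ee
In each bracket we have bounded one factor $e^{-D}$ by $e^{-2K}\kappa$, and the rest by $\kappa^3$.

Each factor in (\ref{chess}) is therefore at most $2^{1/L}e^{-K/2}$. In any limit of the periodic states, and for all $D$, a given self-avoiding dual path with $n$ steps is broken with probability at most $e^{-K(n-1)/2}$. The number of such paths from a given plaquette is $\mu^{n+o(n)}$, where $\mu$ is the connective constant of the square lattice. For $K>2\ln\mu$ there are thus constants $C,\epsilon>0$ such that
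\bb\fl
{\rm Prob}(\mbox{a broken self-avoiding $n$-step path leaves a given plaquette})\le Ce^{-\epsilon n}.
\label{peierls}
\ee

\subsection{First order transition}

Let $K=K_c(D)>2\ln\mu$, and suppose that $m=0$. By (b) the Gibbs state is unique. It is therefore symmetric under spin reversal, it is trivial on tail events, and it satisfies (\ref{peierls}). In particular, the dual edges of the broken bonds almost surely form only finite components. These components have even degrees, so they split into cycles.

There is almost surely no infinite cluster of plus spins. Otherwise, by tail triviality and symmetry, an infinite plus cluster and an infinite minus cluster would coexist. A lattice path from one to the other uses an odd number of broken bonds, so some broken cycle separates its two ends. Neither cluster can cross a broken cycle. One of them would thus be enclosed, which is impossible.

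Suppose that the origin belongs to a finite plus cluster which reaches distance $n$. The outer boundary of this cluster is a self-avoiding broken cycle around the origin, of some length $\ell\ge n$. It passes through one of the first $\ell$ plaquettes along the positive horizontal axis. By (\ref{peierls}), the probability $\pi_n$ that the plus cluster of the origin reaches distance $n$ is at most $\sum_{\ell\ge n}C\ell e^{-\epsilon(\ell-1)}$.

Given the vacancies, the other spins form an Ising model. By its random-cluster representation \cite{es88}, the correlation of two spins in a box with zero boundary spins is at most the probability that a path of equal non-zero spins joins them. Taking the limit of large boxes, we get $\av{S_0S_x}\le2\pi_n$ with $n=\|x\|_\infty$. This exponential decay contradicts (f). We conclude that
\bb
m>0\qquad\mbox{if}\quad K=K_c(D)>2\ln\mu .
\label{first}
\ee
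At such a point (\ref{nolatent}) must fail, by the argument of section 4.2. The zero-field pressure is therefore not differentiable in $(K,D)$, and the transition is also of first order in the thermodynamic sense.

To express (\ref{first}) in terms of $D$, we need the bound
\bb
K_c(D)\ge D/2,
\label{half}
\ee
which follows from a standard comparison with the Ising model. In a box with plus boundary spins, $\av{S_0}$ is at most the probability that a plus path joins the origin to distance $n$, for any $n$ smaller than the radius of the box. By FKG, this probability increases if we condition on the absence of minus spins. In the variables $2S_x-1$, the conditioned system is an Ising model with coupling $K/4$ and field $K-D/2$. For $K<D/2$ the field is negative. The Gibbs state of this Ising model is then unique, and is dominated by the zero-field minus state, which has no infinite plus cluster \cite{cnpr76}. Letting the box and then $n$ grow gives $m=0$, which proves (\ref{half}).

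\section{Phase diagram}
\subsection{Continuous segment}

By (\ref{lambda}), the condition $(z-1)\lambda<1$ is equivalent to $B<B_d$, where
\bb
B_d=\frac{1+\sqrt{1+z(z-2)(z-1)^2}}{z(z-2)}>1,\qquad z=2d .
\ee
The corresponding end point $(K_d,D_d)$ on the curve $\theta=\theta_*(K)$ is given by
\bb
\cosh K_d=B_d^2+B_d-1,\qquad D_d=\ln\big[2B_d^{\,z-1}(B_d+1)\big].
\label{KdDd}
\ee
Consider a point $(K,D)$ of the critical line with $D<D_d$ or $K<K_d$. If $\theta<\theta_*(K)$, then $m=0$ by (\ref{criterion}). Otherwise we can reach the curve $\theta=\theta_*$ either by increasing $K$ at fixed $D$, or by decreasing $D$ at fixed $K$. We make the first move if $D<D_d$, and the second if not. In both cases we arrive at a point with $B<B_d$, where $m=0$ by (\ref{bethe}). By (a), neither move can decrease $m$. We have thus proved that, for every $d\ge2$,
\bb
\mbox{the transition is continuous if}\quad D<D_d\quad\mbox{or}\quad K_c(D)<K_d .
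\label{main1}
\ee

On the square lattice,
\bb\fl
B_2=\frac{1+\sqrt{73}}8,\qquad D_2=2.0078\ldots,\qquad K_2=1.0598\ldots,\qquad 1/K_2=0.9435\ldots
\ee
On the cubic lattice, $B_3=(1+\sqrt{601})/24$ and $D_3=1.723\ldots$. This is to be compared with the previous bound $\ln2\simeq0.693$ \cite{gkp24} and with the numerical tricritical value $D\simeq2.03$ \cite{deng04}. Since $B_d>1$, we have $D_d>\ln4$ in every dimension, which answers the question raised in \cite{gkp24}.

\subsection{Tricritical point}

For $d=2$, (\ref{first}) and (\ref{half}) show that
\bb\fl
\mbox{the transition is of first order if}\quad D>4\ln\mu\quad\mbox{or}\quad K_c(D)>2\ln\mu .
\label{main2}
\ee
The critical line is continuous by (d). It follows from (\ref{main1}) and (\ref{main2}) that it contains a tricritical point, and that every such point satisfies
\bb
D_2\le\frac{\Delta_{0,\rm t}}{T_{\rm t}}\le4\ln\mu,\qquad
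\frac1{2\ln\mu}\le T_{\rm t}\le\frac1{K_2}.
\label{window}
\ee
P\"onitz and Tittmann \cite{pt00} proved that $\mu<2.6792$, so that $2\ln\mu<1.9711$. This gives the numerical bounds stated in the introduction.

\begin{table}[ht]
\centering
\begin{tabular}{l|cc}
\hline
 & $\Delta_{0,\rm t}/T_{\rm t}$ & $T_{\rm t}$\\
\hline
Previous rigorous bound \cite{gkp24} & finite, at least $1.386$ & \\
Equation (\ref{window}) & between $2.007$ and $3.943$ & between $0.507$ and $0.944$\\
Monte Carlo \cite{silva06} & $3.23$ & $0.609(3)$\\
Fermionic HFB estimate \cite{cfp08} & $4.73$ & $0.422$\\
\hline
\end{tabular}
\caption{\label{tab2} Bounds and estimates for the tricritical point on the square lattice.}
\end{table}

Table \ref{tab2} compares (\ref{window}) with earlier results. The Monte-Carlo point lies inside the allowed segment, and the HFB point lies outside. The authors of \cite{cfp08} had already noticed, from the simulations, that their approximation carries the continuous line to too low a temperature. Equation (\ref{main2}) proves this: the transition is of first order for $0.422\le T\le0.507$, where the HFB spectrum is still stable.

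\section{Conclusions}

We have determined the order of the transition of the 2D BC model on two explicit parts of its critical line, without knowing the equation of that line. The continuous part extends well beyond the threshold $\Delta_0/T=\ln4$ set by a single spin. The reason is that the decomposition (\ref{bond}) keeps track of the fact that each bond favours occupied sites, which raises the admissible weight of a vacancy from $2$ to $B^3(B+1)$. The first order part contains all temperatures below $1/(2\ln\mu)$.

The order of the transition between these two parts remains undecided, and we have not shown that the tricritical point is unique. The local estimates of sections 3 and 4 use only the coordination number of the lattice, and those of section 5 only single plaquettes. Applying the same arguments to larger blocks of spins is a natural way to try to narrow the remaining interval.

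\section*{References}
\begin{thebibliography}{99}
\bibitem{blume66} Blume M 1966 {\it Phys. Rev.} {\bf 141} 517
\bibitem{capel66} Capel H W 1966 {\it Physica} {\bf 32} 966
\bibitem{beg71} Blume M, Emery V J and Griffiths R B 1971 {\it Phys. Rev.} A {\bf 4} 1071
\bibitem{beale86} Beale P D 1986 {\it Phys. Rev.} B {\bf 33} 1717
\bibitem{silva06} Silva C J, Caparica A A and Plascak J A 2006 {\it Phys. Rev.} E {\bf 73} 036702
\bibitem{kwak15} Kwak W, Jeong J, Lee J and Kim D-H 2015 {\it Phys. Rev.} E {\bf 92} 022134
\bibitem{cfp08} Clusel M, Fortin J-Y and Plechko V N 2008 Alternative description of the 2D Blume-Capel model using Grassmann algebra {\it J. Phys. A: Math. Theor.} {\bf 41} 405004
\bibitem{bs89} Bricmont J and Slawny J 1989 {\it J. Stat. Phys.} {\bf 54} 89
\bibitem{gkp24} Gunaratnam T S, Krachun D and Panagiotis C 2024 Existence of a tricritical point for the Blume-Capel model on $\mathbb Z^d$ {\it Probab. Math. Phys.} {\bf 5} 785 (arXiv:2210.13394)
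\bibitem{gg06} Graham B T and Grimmett G R 2006 {\it J. Stat. Phys.} {\bf 125} 283
\bibitem{yu26} Yu S 2026 A note on Ursell functions for the Blume-Capel model, arXiv:2609.04610
\bibitem{kh26} Kozitsky Yu and Holovatch Yu 2026 The Lee-Yang property of the Blume-Capel model, arXiv:2607.16958
\bibitem{koz} Kozitsky Yu 2025 On the Lee-Yang property of some ferromagnets, arXiv:2503.03510; 2026 The Lee-Yang property of the Blume-Emery-Griffiths model, arXiv:2611.11484
\bibitem{dunlop77} Dunlop F 1977 {\it J. Stat. Phys.} {\bf 17} 215
\bibitem{fils} Fr\"ohlich J, Israel R, Lieb E H and Simon B 1978 {\it Commun. Math. Phys.} {\bf 62} 1; 1980 {\it J. Stat. Phys.} {\bf 22} 297
\bibitem{biskup09} Biskup M 2009 Reflection positivity and phase transitions in lattice spin models {\it Lecture Notes in Mathematics} vol 1970 (Berlin: Springer) p 1
\bibitem{ks82} Koteck\'y R and Shlosman S B 1982 {\it Commun. Math. Phys.} {\bf 83} 493
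\bibitem{ginibre70} Ginibre J 1970 {\it Commun. Math. Phys.} {\bf 16} 310
\bibitem{fkg71} Fortuin C M, Kasteleyn P W and Ginibre J 1971 {\it Commun. Math. Phys.} {\bf 22} 89
\bibitem{israel79} Israel R B 1979 {\it Convexity in the Theory of Lattice Gases} (Princeton, NJ: Princeton University Press)
\bibitem{lebowitz77} Lebowitz J L 1977 {\it J. Stat. Phys.} {\bf 16} 463
\bibitem{cc06} Chertkov M and Chernyak V Y 2006 {\it Phys. Rev.} E {\bf 73} 065102
\bibitem{fisher67} Fisher M E 1967 {\it Phys. Rev.} {\bf 162} 480
\bibitem{es88} Edwards R G and Sokal A D 1988 {\it Phys. Rev.} D {\bf 38} 2009
\bibitem{cnpr76} Coniglio A, Nappi C R, Peruggi F and Russo L 1976 {\it Commun. Math. Phys.} {\bf 51} 315; Russo L 1979 {\it Commun. Math. Phys.} {\bf 67} 251
\bibitem{deng04} Deng Y and Bl\"ote H W J 2004 {\it Phys. Rev.} E {\bf 70} 046111
\bibitem{pt00} P\"onitz A and Tittmann P 2000 {\it Electron. J. Combin.} {\bf 7} R21
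\end{thebibliography}

\end{document}
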